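\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crl}[dfn]{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\flip}{\operatorname{flip}}

\title{K-groups of the quantum homogeneous spaces $SU_q(n)/SU_q(n-m)$ and $G_q/H_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty and Sundar found explicit generators for the K-groups of $SU_q(n)/SU_q(n-2)$. We write down a basis for $SU_q(n)/SU_q(n-m)$, for all $n$ and $m$, in terms of quantum minors and $R$-matrices. The construction also gives generators for the quaternionic and real quantum Stiefel manifolds. For every simply connected semisimple compact group $G$ we obtain a basis of $K_*(C(G_q))$, containing all the fundamental unitaries, by functional calculus of explicit commuting matrices. For an arbitrary Poisson--Lie subgroup $H$, every K-theory class of $G_q/H_q$ is shown to arise, by one formula, from finite dimensional intertwiners.
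\end{abstract}

\section{Introduction}

The $q$-deformations of compact Lie groups and their homogeneous spaces are basic test cases for noncommutative geometry. To decide whether a spectral triple on such a space carries topological information, one pairs it with K-theory. This requires matrices representing generators of the K-groups.

The groups themselves are known. Nagy (\cite{Na}) compared $C(SU_q(n))$ with $C(SU(n))$. Neshveyev and Tuset (\cite{NT2}) proved that $C(G_q/H_q)$ is KK-equivalent to $C(G/H)$ for every closed Poisson--Lie subgroup $H$, and Yamashita (\cite{Ya}) made this torus equivariant. These equivalences come from continuous fields and do not supply representatives. Generators have been found one family at a time, for instance for spheres (\cite{HL}) and projective spaces (\cite{DL}). Chakraborty and Sundar (\cite{CS}) found them for the quantum Stiefel manifolds $SU_q(n)/SU_q(n-m)$ of Podkolzin and Vainerman (\cite{PV}) when $m=2$, and showed that the fundamental unitary of $SU_q(3)$ is part of a basis. Later work treats the quaternion spheres (\cite{Sa}) and $SO_q(n)/SO_q(n-2)$ (\cite{BBS}; see \cite{BDS} for $q=0$). To our knowledge no explicit basis has been given for $m\ge3$, even for $SU_q(4)$.

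The difficulty is that the classical bases consist of products, and the K-theory of a noncommutative algebra has no product. We observe that multiplication by a classical generator is induced by an algebra homomorphism, which the $R$-matrix deforms to every $q$. Composing such homomorphisms gives an explicit idempotent for each monomial in the generators (Theorem \ref{product}). As is usual for higher K-groups, a monomial of degree $k$ is represented by an idempotent depending on $k$ circle parameters. We obtain a basis for all complex and quaternionic quantum Stiefel manifolds (Theorems \ref{complex} and \ref{quat}) and generators for the real ones (Theorem \ref{real}). For $G_q$ itself there is a simpler formula, without parameters (Theorem \ref{group}). Finally Theorem \ref{general} treats every $G_q/H_q$. In that generality we do not obtain a closed formula for a generating set. We obtain an explicit isomorphism from the K-theory of an algebra of matrix valued functions on cubes.

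The classical generators and the Koszul complex behind the last section go back to Hodgkin (\cite{Ho1}, \cite{Ho2}); see \cite{MN} for the $C^*$-algebraic point of view. The homomorphisms of Section 3 are built from the $L$-functionals of \cite{RTF}. The commuting matrices of Section 6 are modelled on the quantum Knizhnik--Zamolodchikov operators of \cite{FR}. We use \cite{NT2} to identify the classes we construct.

\section{The quantum homogeneous spaces and their deformation}

Throughout, $0<q\le1$ and $G$ is a simply connected semisimple compact Lie group, with maximal torus $T$, simple roots $\alpha_1,\dots,\alpha_r$ and fundamental weights $\omega_1,\dots,\omega_r$. We follow the conventions of \cite{NT2} for $U_q\mathfrak g$, so that $\hat\Delta(E_i)=E_i\otimes1+k_i\otimes E_i$ and $\hat\Delta(F_i)=F_i\otimes k_i^{-1}+1\otimes F_i$. A $G_q$-module is a finite dimensional $*$-representation with integral weights. Its matrix coefficients form a unitary $u^V\in\End(V)\otimes\OO_q$, where $\OO_q=\C[G_q]$, and $u^{V\otimes W}=u^V_{13}u^W_{23}$.

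Let $S$ be a set of simple roots and $L$ a subgroup of the lattice spanned by the $\omega_i$ with $\alpha_i\notin S$. Let $T_L\subset T$ be the annihilator of $L$. Denote by $H=H^{S,L}$ the group generated by $T_L$ and the copies of $SU(2)$ attached to $S$. These are exactly the closed Poisson--Lie subgroups (\cite[Proposition 1.1]{NT2}). The quantum subgroup $H_q$ is generated by $T_L$ and the $E_i,F_i$ with $\alpha_i\in S$. Every $H_q$-module is an $H_q$-invariant subspace of a $G_q$-module. Characters do not depend on $q$, so the representation rings are $R(G)$ and $R(H)$.

Let $\A_q\subset\OO_q$ consist of the elements invariant under right translation by $H_q$, and let $A_q=C(G_q/H_q)$ be its closure. Then $\A_q$ is spanned by the coefficients $\langle u^W\xi,\zeta\rangle$ with $\xi$ fixed by $H_q$, and $\Delta(\A_q)\subset\OO_q\otimes\A_q$. If $\phi:V\to W$ is an $H_q$-intertwiner between $G_q$-modules and $a\in\A_q$, then applying the right translation shows that
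\begin{equation}\label{inv}
u^W(\phi\otimes a)(u^V)^*\quad\text{has entries in }\A_q .
\end{equation}

Recall the $R$-matrix $R=R_{W,V}\in GL(W\otimes V)$ (see \cite[Chapter 7]{Ja}). It is natural in $W$ and $V$, and $\flip\circ R$ is a $G_q$-intertwiner. Moreover
\begin{gather}
R_{12}u^W_{13}u^V_{23}=u^V_{23}u^W_{13}R_{12},\label{rtt}\\
R_{W\otimes W',V}=R_{13}R_{23},\qquad R_{W,V\otimes V'}=R_{13}R_{12},\qquad R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.\label{hex}
\end{gather}
It has the form $R=C\sum_\nu R_\nu$. Here $C$ multiplies a tensor of vectors of weights $\mu,\mu'$ by $q^{(\mu,\mu')}$, and $\nu$ runs over nonnegative integer combinations of simple roots. We have $R_0=1$, and $R_\nu$ is a sum of tensors of a monomial of weight $-\nu$ in the $F_i$ with a monomial of weight $\nu$ in the $E_i$. For $q=1$ we have $R=C=1$.

A \emph{continuous family} of modules consists of $G_{q'}$-module structures, $q'\in[q,1]$, on a fixed Hilbert space with fixed weight spaces, such that the $E_i,F_i$ depend continuously on $q'$. Every $G_q$-module extends to such a family (\cite[Lemma 1.1]{NT1}). The $R$-matrices of continuous families are continuous. Indeed, $R=C$ on tensors of a lowest weight vector with a highest weight vector, these tensors generate $W\otimes V$, and $\flip\circ R$ is an intertwiner. We refer to \cite[Theorem 1.2]{NT1} and \cite[Section 5 and Theorem 6.1]{NT2} for the following result.

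\begin{thm}\label{NT}
The algebras $C(G_{q'})$, $q'\in[q,1]$, form a continuous field in which the entries of $u^V$ are continuous sections for every continuous family $V$. The algebras $A_{q'}$ form a subfield. If $\Gamma$ is its algebra of continuous sections, then every evaluation $\Gamma\to A_{q'}$ is a KK-equivalence.
\end{thm}

We write $\kappa:K_*(A_q)\to K^*(G/H)$ for the resulting isomorphism.

\begin{lmma}\label{bundle}
For a continuous family $X$, the algebras $\End_{H_{q'}}(X)$ form a trivial bundle of $C^*$-algebras over $[q,1]$.
\end{lmma}
\pf They are defined by linear equations with continuous coefficients, and their dimension is determined by the weights of $X$. Hence they form a vector bundle. A system of matrix units at one point extends to nearby points by functional calculus, and spans by a dimension count. So the bundle of algebras is locally trivial, hence trivial. \epf

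Finally, let $I(G)\subset R(G)$ be the augmentation ideal, and put $\beta(V)=[u^V]\in K^1(G)$ for a $G$-module $V$. Then $\beta$ is additive, and $\beta(V\otimes W)=\dim V\,\beta(W)+\dim W\,\beta(V)$. Hodgkin's theorem (\cite{Ho1}) says that $K^*(G)$ is the exterior algebra over $\Z$ on $\beta(V_{\omega_1}),\dots,\beta(V_{\omega_r})$. Equivalently, it is the exterior algebra on the image under $\beta$ of any basis of $I(G)/I(G)^2$.

\section{Paths of homomorphisms}

In this section we fix a $G_q$-module $V$ and join the homomorphisms $a\mapsto1\otimes a$ and $a\mapsto u^V(1\otimes a)(u^V)^*$ of $\A_q$. Our homomorphisms need not preserve the involution.

For a set $J$ of simple roots, let $h_J$ be the linear function on weights which is $0$ on $J$ and $1$ on the other simple roots. For $0\le s\le1$ put
\[
R^J_s=C\sum_\nu s^{h_J(\nu)}R_\nu\qquad(0^0=1).
\]
For $s>0$ this equals $(1\otimes z_s)R(1\otimes z_s)^{-1}$, where $z_s$ multiplies vectors of weight $\mu$ by $s^{h_J(\mu)}$.

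Let $\Omega$ be one of the operators $C^s$, $R^J_s$. It is invertible and natural in $W$, and $\Omega_{W\otimes W',V}=\Omega_{13}\Omega_{23}$. This is clear for $C^s$. For $R^J_s$ the identity follows from (\ref{hex}) if $s>0$, and by continuity if $s=0$. Hence $u^W\mapsto\Omega_{W,V}$ defines a unital homomorphism $l:\OO_q\to\End(V)$. From $(l\otimes\mathrm{id})\Delta$ and $(\mathrm{id}\otimes l)\Delta$ we get unital homomorphisms $\lambda[\Omega],\rho[\Omega]:\OO_q\to\End(V)\otimes\OO_q$, given by
\begin{equation}\label{lr}
\lambda[\Omega](u^W)=\Omega_{12}u^W_{13},\qquad
\rho[\Omega](u^W)=u^V_{23}u^W_{13}\Omega_{12}(u^V_{23})^* .
\end{equation}

\begin{ppsn}\label{path}
Restricted to $\A_q$, the four families
\[
\lambda[C^s],\qquad\lambda[R^\emptyset_s],\qquad\rho[R^S_{1-s}],\qquad\rho[C^{1-s}]\qquad(0\le s\le1)
\]
take values in $\End(V)\otimes\A_q$ and fit together, in this order, into a path $\theta^V_t$, $0\le t\le1$. We have $\theta^V_0(a)=1\otimes a$ and $\theta^V_1(a)=u^V(1\otimes a)(u^V)^*$. If $q=1$ then $\theta^V_t(a)=1\otimes a$ for all $t$.
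\end{ppsn}
\pf The maps $\lambda[\Omega]$ have the stated range because $\Delta(\A_q)\subset\OO_q\otimes\A_q$. Now let $a=\langle u^W\xi,\zeta\rangle$ with $\xi$ fixed by $H_q$. Then $\rho[\Omega](a)$ is a block of the matrix $u^{V\otimes W}\phi_\Omega(u^V)^*$, where
\[
\phi_\Omega:V\to V\otimes W,\qquad\phi_\Omega(v)=\flip\,\Omega(\xi\otimes v).
\]
By (\ref{inv}) it is enough to show that $\phi_\Omega$ is an $H_q$-intertwiner.

This holds for $\Omega=R$, since $v\mapsto\xi\otimes v$ and $\flip\circ R$ are $H_q$-intertwiners. For $J=S$ the operator $z_s$ commutes with $H_q$. So the claim holds for $\phi_{R^S_s}=(z_s\otimes1)\phi_Rz_s^{-1}$, and by continuity also at $s=0$. For $\Omega=C^s$ we may assume that $\xi$ has a weight $\mu\in L$. Then $\phi_\Omega(v)=q^{s(\mu,\mu')}v\otimes\xi$ for $v$ of weight $\mu'$. This is an intertwiner because $\mu$ is orthogonal to $S$.

The first two families join because $R^\emptyset_0=C$. The second and third join because $\lambda[R]=\rho[R]$ by (\ref{rtt}). The $F_i$ with $\alpha_i\in S$ kill $\xi$, so $R^S_0(\xi\otimes v)=C(\xi\otimes v)$. Hence the last two families join on $\A_q$. The remaining statements are immediate from (\ref{lr}). \epf

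\section{The operation $P$}

In this section we construct the quantum counterpart of a product of K-theory classes. Let $N$ be an $H_q$-submodule of a $G_q$-module $X$, and let $p_N$ be the orthogonal projection onto it. By (\ref{inv}) we have a homomorphism
\[
\gamma_N:\A_q\to\End(X)\otimes\A_q,\qquad\gamma_N(a)=u^X(p_N\otimes a)(u^X)^* .
\]
For $q=1$, the projection $\gamma_N(1)$ represents the class $[N]$ of $G\times_HN$.

\begin{dfn}\rm
A \emph{datum} $x$ consists of finitely many pairs of $G_q$-modules $V^+_i,V^-_i$, each pair on a common Hilbert space, of $H_q$-modules $N_i\subset X_i$, and of a unitary $H_q$-intertwiner
\[
\phi:\bigoplus_iV^-_i\otimes N_i\to\bigoplus_iV^+_i\otimes N_i .
\]
It is \emph{simple} if there is one index and $N=X=\C$.
\end{dfn}

Put $X^\pm=\bigoplus_iV^\pm_i\otimes X_i$ and extend $\phi$ by zero to $X^-$. Define
\[
w=u^{X^+}\phi\,(u^{X^-})^*,\qquad\vartheta^\pm_t=\bigoplus_i\theta^{V^\pm_i}_t\circ\gamma_{N_i}.
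\]
Here and below, homomorphisms are applied to matrices entrywise. The matrix $w$ has entries in $\A_q$. By Proposition \ref{path}, $\vartheta^+_0=\vartheta^-_0$, and $\vartheta^\pm_1=\gamma_{M^\pm}$ for $M^\pm=\bigoplus_iV_i^\pm\otimes N_i$. Therefore $w^*w=\vartheta^-_1(1)$ and $w\vartheta^-_1(a)w^*=\vartheta^+_1(a)$. With $c=\cos(\pi s/2)$ and $d=\sin(\pi s/2)$, it follows that the four paths
\[
\begin{pmatrix}\vartheta^-_s&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}c\\dw\end{pmatrix}\vartheta^-_1\begin{pmatrix}c&dw^*\end{pmatrix},\qquad
\begin{pmatrix}0&0\\0&\vartheta^+_{1-s}\end{pmatrix},\qquad
\begin{pmatrix}d\\c\end{pmatrix}\vartheta^+_0\begin{pmatrix}d&c\end{pmatrix},
\]
for $0\le s\le1$, form a loop $\Theta^x_t$, $t\in\T$, of homomorphisms from $\A_q$ to matrices over $\A_q$.

For a $C^*$-algebra $A$, the Bott decomposition reads
\[
K_j(C(\T^k)\otimes A)=\bigoplus_{J\subset\{1,\dots,k\}}K_{j+|J|}(A).
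\]
Write $\tp$ for the projection onto the summand $K_{j+k}(A)$ with $J=\{1,\dots,k\}$. Given data $x_1,\dots,x_k$ and an $H_q$-module $N$, define
\begin{equation}\label{idem}
e(t_1,\dots,t_k)=\Theta^{x_1}_{t_1}\circ\cdots\circ\Theta^{x_k}_{t_k}\big(\gamma_N(1)\big),\qquad
P(x_1,\dots,x_k;N)=\tp[e]\in K_k(A_q).
\end{equation}
Thus $e$ is an idempotent with entries in the algebraic tensor product of $C(\T^k)$ and $\A_q$. We omit $N$ when $N=X=\C$. For $J=\{j_1<\dots<j_k\}$ we abbreviate $x_{j_1},\dots,x_{j_k}$ to $x_J$. For the empty set we get $[1]$. For one simple datum, $\Theta^x(1)$ is the usual clutching loop of the unitary $w$, so $P(x)=\pm[w]$.

By Lemma \ref{bundle}, every datum extends to a continuous family of data over $[q,1]$: first extend the modules and the projections $p_{N_i}$, and then the partial isometry $\phi$. Fix such an extension. At the endpoint $1$ the matrix $w$ is an automorphism of the vector bundle with projection $\vartheta^+_0(1)$. Let $\beta(x)\in K^1(G/H)$ be its class.

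\begin{thm}\label{product}
We have $\kappa\,P(x_1,\dots,x_k;N)=\pm\beta(x_1)\cdots\beta(x_k)[N]$, with a sign depending only on $k$.
\end{thm}
\pf Extend $N$ as well, and form $e$ for every $q'\in[q,1]$. Consider finite sums of products of entries of matrices $u^W$ and $(u^W)^{-1}$, where the $W$ are continuous families and the coefficients are continuous in $q'$ and the $t_j$. The maps (\ref{lr}) are defined on all of $\OO_{q'}$, and $\Omega^{\pm1}$ is continuous in $(q',s)$. So these maps preserve such expressions. The same holds for the $\gamma_{N_i}$ and for multiplication by $w$ and $w^*$.

Cut $\T^k$ into closed boxes on each of which every $\Theta^{x_j}$ is given by a single formula. On each box the entries of $e$ are expressions of the above kind. By Theorem \ref{NT}, $e$ is therefore an idempotent over $C(\T^k)\otimes\Gamma$. Since $\tp$ is natural, it remains to treat $q=1$.

In that case $\Theta^x_t(a)=\Theta^x_t(1)\,a$ by Proposition \ref{path}. Hence $e$ is the pointwise tensor product of the $\Theta^{x_j}_{t_j}(1)$ and $\gamma_N(1)$. The projection $\Theta^{x_j}(1)$ describes the bundle on $\T\times G/H$ obtained by clutching with the automorphism $w$ of $x_j$. Its class is $\varepsilon_j\pm\sigma_j\beta(x_j)$, where $\varepsilon_j\in K^0(G/H)$ and $\sigma_j$ generates $K^1$ of the $j$-th circle. Multiply these classes with $[N]$ and take the coefficient of $\sigma_1\cdots\sigma_k$. \epf

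\section{$K$ groups of the quantum Stiefel manifolds}

We start with a criterion for simple data to give a basis.

\begin{lmma}\label{LH}
Let $H$ be connected and simply connected. Let $x_j$, for $j$ in a finite ordered set, be simple data, and put $f_j=V^+_j-V^-_j\in I(G)$. Suppose that there are $g_i\in I(G)$ which restrict to a basis of $I(H)/I(H)^2$, and which together with the $f_j$ form a basis of $I(G)/I(G)^2$. Then the classes $P(x_J)$ form a $\Z$ basis of $K_*(A_q)$.
\end{lmma}
\pf By Hodgkin's theorem for $H$, the monomials in the $\beta(g_i)$ restrict to a basis of the K-theory of each fibre of $G\to G/H$. By the Leray--Hirsch theorem (\cite[Section 2.7]{At}) they form a basis of $K^*(G)$ as a $K^*(G/H)$-module. The pullback of $\beta(x_j)$ to $G$ is $\beta(f_j)$. By Hodgkin's theorem for $G$, the monomials in the $\beta(x_j)$ are therefore linearly independent. Moreover the monomials in the $\beta(g_i)$ already span $K^*(G)$ over the subring generated by the $\beta(x_j)$. So this subring is all of $K^*(G/H)$. Now apply Theorem \ref{product}. \epf

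Let $G=SU(n)$ and let $H=SU(n-m)$ be the upper left corner, $1\le m\le n-1$. (In \cite{CS} the subgroup acts on the left. Transposing the fundamental matrix and rescaling its entries by powers of $q$ identifies the two algebras.) The $i$-th quantum exterior power $\Lambda^i$ of the vector module has an orthonormal basis $e_I$, indexed by the subsets $I\subset\{1,\dots,n\}$ with $i$ elements. The operator $E_k$ replaces $k+1$ by $k$ in $I$ with coefficient $q^{1/2}$, and $F_k$ does the opposite with coefficient $q^{-1/2}$. Both give zero when the replacement is impossible. Up to normalisation, the entries of $u^{\Lambda^i}$ are the quantum minors of size $i$.

For $n-m<j\le n$, consider the vectors $e_I\otimes\mu$, where $\mu$ is a monomial in commuting variables $y_{n-m+1},\dots,y_n$ and $|I|+\deg\mu=j$. Those with $\deg\mu$ even are an orthonormal basis of a module $V^+_j$, and those with $\deg\mu$ odd of a module $V^-_j$. The quantum group acts on the first factor only.

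Since $j>n-m$, some index $k>n-m$ occurs in $I$ or in $\mu$. Take the largest such $k$ and put
\[
\phi_j(e_I\otimes\mu)=
\begin{cases}
e_{I\setminus\{k\}}\otimes\mu y_k&\text{if }k\in I,\\
e_{I\cup\{k\}}\otimes\mu/y_k&\text{if }k\notin I.
\end{cases}
\]
This is an involution which exchanges the bases of $V^-_j$ and $V^+_j$. It does not alter $I\cap\{1,\dots,n-m\}$, so it commutes with $SU_q(n-m)$. Ordering the two bases, we get a simple datum $x_j=(V^+_j,V^-_j,\phi_j)$ in which $\phi_j$ is a permutation matrix.

\begin{thm}\label{complex}
For all $1\le m\le n-1$, the classes $P(x_J)$ with $J\subset\{n-m+1,\dots,n\}$ form a $\Z$ basis of $K_*(C(SU_q(n)/SU_q(n-m)))$. Those with $|J|$ even form a basis of $K_0\cong\Z^{2^{m-1}}$, and those with $|J|$ odd a basis of $K_1\cong\Z^{2^{m-1}}$. In particular the $m$ unitaries $u^{V^+_j}\phi_j(u^{V^-_j})^*$ are part of a basis of $K_1$.
\end{thm}
\pf Define $b_j\in R(G)$ by $\sum_jb_jt^j=(1+t)^{-m}\sum_i\Lambda^it^i$. Then $b_j=V^+_j-V^-_j$ for $n-m<j\le n$. Also $b_j$ restricts to the $j$-th exterior power of the vector module of $H$. Hence the elements $g_j=b_j-\dim b_j$, $1\le j<n-m$, restrict to a basis of $I(H)/I(H)^2$.

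By triangularity $b_1,\dots,b_{n-1}$ generate the ring $R(G)$. The relation
\[
1=\Lambda^n=\sum_{j=n-m}^n\binom m{n-j}b_j
\]
expresses $b_{n-m}$ in terms of the $b_j$ with $j>n-m$. Thus the $n-1$ elements $g_1,\dots,g_{n-m-1},b_{n-m+1},\dots,b_n$ of $I(G)$ generate $R(G)$. They are therefore a basis of $I(G)/I(G)^2\cong\Z^{n-1}$, and Lemma \ref{LH} applies. \epf

For $Sp(n)$ and the spin groups, let $z_i^{\pm1}$ be the nonzero weights of the vector module. Let $\pi_j\in I(G)$ be the $j$-th elementary symmetric function of the $z_i+z_i^{-1}-2$. Under restriction to a smaller group of the same series, of rank $l$, the element $\pi_j$ goes to $\pi_j$ if $j\le l$ and to $0$ otherwise. Any $g\in R(G)$ which restricts to zero gives a simple datum: write $g=V^+-V^-$ and choose a unitary $H_q$-intertwiner $V^-\to V^+$.

\begin{thm}\label{quat}
Let $1\le m\le n$, and let $x_j$ be a simple datum for $\pi_j$, $n-m<j\le n$. The classes $P(x_J)$ form a $\Z$ basis of $K_*(C(Sp_q(n)/Sp_q(n-m)))$.
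\end{thm}
\pf We have $R(Sp(n))=\Z[\pi_1,\dots,\pi_n]$. Apply Lemma \ref{LH} with $g_i=\pi_i$ for $i\le n-m$. \epf

In the real case there is torsion, and we need general data. A datum $x$ determines an element
\[
c(x)=\sum_iN_i\otimes(V^+_i-V^-_i)\ \in\ \ker\big(R(H)\otimes_{R(G)}I(G)\to R(H)\big)=\Tor_1^{R(G)}(R(H),\Z).
\]
Every element of this kernel arises in this way, since lying in the kernel means exactly that an intertwiner $\phi$ exists.

\begin{ppsn}\label{tor}
Suppose that the ring $\Tor^{R(G)}_*(R(H),\Z)$ is generated by $\Tor_0$ and by $c(x_1),\dots,c(x_p)$. Then the classes $P(x_J;N)$ generate $K_*(A_q)$, where $J\subset\{1,\dots,p\}$ and $N$ runs over any set of modules spanning $\Tor_0$.
\end{ppsn}
\pf We use Hodgkin's spectral sequence (\cite{Ho2}, with \cite{Sn}, \cite{Mc}). It is multiplicative, starts from this Tor ring and converges to $K^*_H(G)=K^*(G/H)$. Its differentials lower the Tor degree by at least two. They vanish on the generators, so the Tor ring is the associated graded ring of $K^*(G/H)$. It is spanned by the products $N\,c(x_{j_1})\cdots c(x_{j_k})$ with $j_1<\dots<j_k$, and $[N]$ represents $N$. By Theorem \ref{product} it suffices to show that $\beta(x)$ represents $\pm c(x)$.

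The geometric resolution defining the spectral sequence can be started with the map from $G$ to a point. Let $\widehat G$ be the cone on $G$, so that $K^0_G(\widehat G,G)=I(G)$. Then $y\in K^1_H(G)$ represents $\pm c$ if its coboundary $\delta y$ is, up to sign, the image of $c$ under the product map
\[
R(H)\otimes_{R(G)}K^0_G(\widehat G,G)\to K^0_H(\widehat G,G).
\]
The element $V^+_i-V^-_i$ is the difference element of $V^+_i$ and $V^-_i$, identified over $G$ by $\psi_i=(u^{V^+_i})^*u^{V^-_i}$. So the image of $c(x)$ is the difference element of $M^+$ and $M^-$, identified by $\psi=\bigoplus\psi_i\otimes1$. Since $\phi$ identifies these bundles over the whole cone, the image is $\pm\delta[\phi\psi^{-1}]$. Finally $u^{X^+}\phi\psi^{-1}(u^{X^+})^*=w$, so $[\phi\psi^{-1}]=\beta(x)$. \epf

Let $G=Spin(n)$ and $H=Spin(n')$, where $3\le n'<n$ and $n-n'$ is even. Let $r$ and $l$ be their ranks. The ring $R(G)$ is polynomial on elements $f,g_1,\dots,g_{r-1}$ of $I(G)$. Here $f$ is the spin module (a half-spin module for even $n$) minus its dimension. We take $g_j=\pi_j$, except that for even $n$ the element $g_{r-1}$ is the difference of the half-spin modules.

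Let $\Sigma$ be the spin module of $H$, with $\Sigma=\Sigma^+\oplus\Sigma^-$ for even $n$. Then $\Sigma^2=4^l+\sum_{j=1}^l4^{l-j}\pi_j$, and $f$ restricts to $2^a(\Sigma-2^l)$, where $a=r-l$ for odd $n$ and $a=r-l-1$ for even $n$. Take a simple datum for each $g_j$ which restricts to zero, and one further datum $x$ with
\[
c(x)=(\Sigma+2^l)\otimes f-2^a\sum_{j=1}^l4^{l-j}\otimes\pi_j .
\]
Call these data $x_1,\dots,x_p$.

\begin{thm}\label{real}
The classes $P(x_J;N)$ generate $K_*(C(Spin_q(n)/Spin_q(n')))$. Here $N$ runs over $\C,\Sigma$ for odd $n$, and over $\C,\Sigma,\Sigma^+,\Sigma\otimes\Sigma^+$ for even $n$.
\end{thm}
\pf The ring $R(H)$ is free over $\Z[\pi_1,\dots,\pi_{l-1},\Sigma]$, with basis $1$ for odd $n$ and $1,\Sigma^+$ for even $n$. Hence the $g_j$ with nonzero restriction form a regular sequence in $R(H)$. Let $B$ be the quotient by this sequence. The Koszul complex shows that the Tor ring is
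\[
\big(B/fB\oplus\operatorname{Ann}_B(f)\big)\otimes\Lambda ,
\]
where the annihilator has degree one and $\Lambda$ is the exterior algebra on the remaining $g_j$.

If $n$ is even and $n'=n-2$, then $B$ is free over $\Z[\Sigma]$ and the annihilator is zero. Otherwise $B$ is free over $\Z[\Sigma]/(\Sigma^2-4^l)$. The annihilator is then generated by $\Sigma+2^l$, which corresponds to $c(x)$. In both cases the listed modules span $B/fB$, and Proposition \ref{tor} applies. \epf

\section{$K$ groups of $C(G_q)$}

In this section $H$ is trivial, and we represent a basis by single matrices over $C(G_q)$. Let $V_1,\dots,V_k$ be $G_q$-modules. Write $u_j$ for $u^{V_j}$ acting on the $j$-th factor of $V_1\otimes\dots\otimes V_k$. Define invertible matrices over $\OO_q$ by
\[
Y_j=(R_{1j}R_{2j}\cdots R_{j-1,j})^{-1}\,u_j\,R_{jk}R_{j,k-1}\cdots R_{j,j+1}.
\]

\begin{lmma}
The matrices $Y_1,\dots,Y_k$ commute.
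\end{lmma}
\pf Put $Z_0=1$ and $Z_j=u_1\cdots u_j\,R_{V_1\otimes\dots\otimes V_j,\;V_{j+1}\otimes\dots\otimes V_k}$. By (\ref{hex}), $Y_j=Z_{j-1}^{-1}Z_j$. So it is enough to show that $Z_i$ and $Z_j$ commute for $i<j$. Cut the tensor product after the places $i$ and $j$ into three modules $a,b,c$, the last possibly trivial. Then $Z_i=u_aR_{ac}R_{ab}$ and $Z_j=u_au_bR_{ac}R_{bc}$. By (\ref{rtt}) and (\ref{hex}),
\begin{align*}
Z_iZ_j&=u_aR_{ac}\,u_bu_a\,R_{ab}R_{ac}R_{bc}\\
&=u_au_bR_{ac}\,u_a\,R_{bc}R_{ac}R_{ab}=Z_jZ_i .
\end{align*}
This proves the lemma. \epf

Consider the product $[z_1]\cdots[z_k]\in K^*(\T^k)$ of the coordinate functions. By the Oka principle (\cite{Gr}) it is represented by a holomorphic matrix function $h$ on $(\C^\times)^k$. For odd $k$ the function $h$ is invertible and the class is $[h]$. For even $k$ it is idempotent and the class is $[h]-[h(1,\dots,1)]$. We fix $h$ once for each $k$, with $h(z)=z$ for $k=1$. Substituting commuting invertible elements of a Banach algebra in the Laurent series of $h$ gives an invertible or idempotent matrix. Define
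\[
P(Y_1,\dots,Y_k)=
\begin{cases}
[h(Y_1,\dots,Y_k)]&k\text{ odd},\\
[h(Y_1,\dots,Y_k)]-[h(1,\dots,1)\otimes1]&k\text{ even},
\end{cases}
\]
where $1$ in the last factor is the unit of the matrix algebra containing the $Y_j$. For two commuting unitaries this is the operation $P$ of \cite{CS}. For $J\subset\{1,\dots,r\}$, let $y_J$ be the class obtained from the modules $V_{\omega_j}$, $j\in J$, and let $y_\emptyset=[1]$.

\begin{thm}\label{group}
We have $\kappa\,P(Y_1,\dots,Y_k)=\beta(V_1)\cdots\beta(V_k)$. The classes $y_J$ form a $\Z$ basis of $K_*(C(G_q))$. In particular the $r$ fundamental unitaries $u^{V_{\omega_j}}$ are part of a basis of $K_1(C(G_q))$.
\end{thm}
\pf Extend the $V_j$ to continuous families. The $Y_j$ become commuting invertible matrices over $\Gamma$, so it suffices to take $q=1$. Then the $Y_j=u_j$ are unitaries acting on different tensor factors. The homomorphism $z_j\mapsto u_j$ of $C(\T^k)$ is the tensor product of $k$ homomorphisms of $C(\T)$, followed by restriction to the diagonal of $G^k$. So it takes $[z_1]\cdots[z_k]$ to $\beta(V_1)\cdots\beta(V_k)$. The rest follows from Hodgkin's theorem. \epf

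Chakraborty and Sundar ask when the defining unitary of a compact matrix quantum group is nontrivial in $K_1$. For $G_q$ the answer is the first corollary below, which needs only the case $k=1$. The second applies the basis to the Dirac operator $D_q$ of Neshveyev and Tuset.

\begin{crl}
Write $V=F(V_{\omega_1},\dots,V_{\omega_r})$ in $R(G)$, with $F$ a polynomial, and put $d_j=\dim V_{\omega_j}$. Then $[u^V]=\sum_j\partial_jF(d_1,\dots,d_r)\,y_{\{j\}}$. This class has infinite order unless $V$ is a trivial module.
\end{crl}
\pf The formula holds because $\beta$ is a derivation. If $V$ is nontrivial, restrict it to a root subgroup $SU(2)$ on which it is nontrivial. There the irreducible module of dimension $d$ has class $\binom{d+1}3$ times the generator, so the total class is nonzero. As $K^1(G)$ is torsion free, we are done. \epf

\begin{crl}
The index pairing of $D_q$ with $y_J$ is $\pm1$ for $J=\{1,\dots,r\}$, and $0$ for all other $J$.
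\end{crl}
\pf By the main theorem of \cite{NT1}, the class of $D_q$ corresponds under $\kappa$ to that of the classical Dirac operator. Since $G$ is parallelizable, the pairing is the integral of $\prod_{j\in J}\operatorname{ch}\beta(V_{\omega_j})$, up to sign. The factors are primitive, and $H^*(G;\mathbb Q)$ is an exterior algebra on $r$ primitive generators. So the integral vanishes for $|J|<r$. The remaining value is $\pm1$ by Poincar\'e duality in K-theory. \epf

\section{$K$ groups of $C(G_q/H_q)$}

In this section $H=H^{S,L}$ is arbitrary. Put $V_i=V_{\omega_i}$ and $[r]=\{1,\dots,r\}$. Let $W_i=V^0_i\oplus V^1_i$ consist of two copies of the Hilbert space $V_i$. The quantum group acts on $V^0_i$ as on $V_i$, and trivially on $V^1_i$. Let $p^0_i,p^1_i$ be the two projections.

For $i<j$ let $Q_{ij}$ act on $V^\epsilon_i\otimes V^{\epsilon'}_j$ by the matrix $(R_{V_i,V_j})^{1-\epsilon-\epsilon'}$. Then $\flip\circ Q_{ij}:W_i\otimes W_j\to W_j\otimes W_i$ is a $G_q$-intertwiner. Also $Q_{ij}Q_{ik}Q_{jk}=Q_{jk}Q_{ik}Q_{ij}$ for $i<j<k$. Indeed, if the three superscripts agree this is the Yang--Baxter equation or its inverse, and otherwise at most one factor differs from $1$. So the maps $\flip\circ Q_{ij}$ and their inverses satisfy the Coxeter relations. They identify, coherently, the tensor products of the $W_j$, $j\in J$, taken in all orders. Call the resulting module $W_J$. Thus $W_J=W_{J\setminus i}\otimes W_i$ for every $i\in J$.

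Let $\tau_i$ be the involution of $W_{[r]}=W_{[r]\setminus i}\otimes W_i$ which exchanges the two summands of $W_i$.

\begin{lmma}
The involutions $\tau_1,\dots,\tau_r$ commute.
\end{lmma}
\pf Let $i<j$ and write $W_{[r]}=W_{[r]\setminus\{i,j\}}\otimes W_i\otimes W_j$. Then $\tau_j$ is the exchange in $W_j$, and $\tau_i$ is the exchange in $W_i$ conjugated by $Q_{ij}$. So $\tau_i$ maps $V^\epsilon_i\otimes V^{\epsilon'}_j$ to $V^{1-\epsilon}_i\otimes V^{\epsilon'}_j$ by the matrix $R^{1-2\epsilon}$. This does not depend on $\epsilon'$. \epf

Let $\HH$ be the Hilbert sum of countably many copies of each irreducible $G_q$-module. Let $B_J$ be the algebra of compact $H_q$-intertwiners of $\HH\otimes W_J$. The homomorphisms $B_{J\setminus i}\to B_J$, $b\mapsto b\otimes p^\epsilon_i$, commute for different $i$, because $Q_{ij}$ commutes with $p^\epsilon_i\otimes p^{\epsilon'}_j$. Define a Banach algebra
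\[
\M_q=\Big\{(f_J)_{J\subset[r]}:\ f_J\in C([0,1]^J,B_J),\quad f_J|_{t_i=\epsilon}=f_{J\setminus i}\otimes p^\epsilon_i\ \text{ for }i\in J,\ \epsilon=0,1\Big\}.
\]

For $b\in B_J$ put $\gamma(b)=u(b\otimes1)u^*$, where $u=u^{\HH\otimes W_J}$. By (\ref{inv}) this lies in $\KK(\HH\otimes W_J)\otimes A_q$. The map $\gamma$ respects our identifications, since they are $G_q$-intertwiners, and $\gamma(b\otimes p^\epsilon_i)=\gamma(b)\otimes p^\epsilon_i$. Now put
\begin{equation}\label{Psi}
\tau^t=\prod_i\exp\big(\pi\sqrt{-1}\,t_i(1-\tau_i)/2\big),\qquad
\Psi(f)(t)=\tau^{-t}\,\gamma\big(f_{[r]}(t)\big)\,\tau^t .
\end{equation}
The $i$-th factor of $\tau^t$ equals $\tau_i$ at $t_i=1$, and $\tau_i$ conjugates $\gamma(b)\otimes p^1_i$ to $\gamma(b)\otimes p^0_i$. So $\Psi(f)$ takes equal values on opposite faces of the cube. Thus we have a bounded homomorphism $\Psi:\M_q\to C(\T^r)\otimes\KK\otimes A_q$.

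\begin{thm}\label{general}
For every closed Poisson--Lie subgroup $H\subset G$, the map $\tp\circ\Psi_*:K_j(\M_q)\to K_{j+r}(C(G_q/H_q))$ is an isomorphism.
\end{thm}
\pf Filter $\M_q$ by the ideals of those $f$ with $f_J=0$ for $|J|<p$. Compatible boundary values extend over a cube, so the subquotients are
\begin{equation}\label{filt}
\bigoplus_{|J|=p}C_0\big((0,1)^J,B_J\big).
\end{equation}

We first reduce to $q=1$. Extend all modules to continuous families, and repeat the construction with the algebras of norm continuous sections of the $B_J$. The map $\Psi$ then takes values in $C(\T^r)\otimes\KK\otimes\Gamma$. The section algebras are inductive limits of section algebras of the bundles in Lemma \ref{bundle}. So their evaluation maps are isomorphisms in K-theory. By (\ref{filt}) and the five lemma, the same holds for the evaluation maps onto $\M_q$ and $\M_1$. In view of Theorem \ref{NT} we may assume $q=1$.

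For a separable $G$-$C^*$-algebra $D$, put $B_J(D)=(\KK(\HH\otimes W_J)\otimes D)^G$. Define $\M(D)$ and $\Psi:\M(D)\to C(\T^r)\otimes\KK\otimes D$ as before, with $\gamma$ the inclusion. For $D=C(G/H)$ this is the previous construction. Call $D$ \emph{good} if $\tp\circ\Psi_*$ is bijective.

We have $K_*(B_J(D))=K^G_*(D)$. The maps $b\mapsto b\otimes p^0_i$ and $b\mapsto b\otimes p^1_i$ induce multiplication by $V_i$ and by $\dim V_i$. Hence the filtration (\ref{filt}) gives a spectral sequence for $K_*(\M(D))$ whose first term is the Koszul complex of $K^G_*(D)$ with respect to the elements $V_i-\dim V_i$.

The filtration also has two consequences for goodness. First, $D\mapsto\M(D)$ is exact, so if two algebras in an equivariant extension are good, then so is the third. Secondly, an equivariant $*$-homomorphism which is a $KK^G$-equivalence induces an isomorphism on $K_*(\M(\cdot))$. Any two $KK^G$-equivalent algebras are joined by a chain of such homomorphisms (\cite{Me}). So goodness is invariant under $KK^G$-equivalence.

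Suppose that $L=0$, so that $H$ is connected of maximal rank. By the theorem of Pittie and Steinberg (\cite{Pi}, \cite{St}), $R(H)$ is free over $R(G)$, and $N\mapsto[N]$ induces an isomorphism $R(H)/I(G)R(H)\to K^*(G/H)$. Since $R(G)$ is polynomial on the $V_i-\dim V_i$, the Koszul complex has homology only at $J=[r]$. Thus the inclusion of the ideal $C_0((0,1)^r,B_{[r]})$ identifies $K_{*+r}(\M_1)$ with $R(H)/I(G)R(H)$. On this ideal $\Psi$ is homotopic to $\gamma$, as one sees by replacing $\tau^t$ with $\tau^{st}$, $0\le s\le1$. Since $\gamma$ induces $N\mapsto[N]$, the algebra $C(G/H)$ is good.

For general $L$ we use induction on its rank. Write $L=L'\oplus\Z\nu$ and $H'=H^{S,L'}$. Then $H$ is the kernel of the surjective character $\nu:H'\to\T$. So $G/H$ is the circle bundle of an equivariant line bundle $E$ over $G/H'$. Let $\overline E$ be its disc bundle. We have an equivariant extension
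\[
0\longrightarrow C_0(E)\longrightarrow C(\overline E)\longrightarrow C(G/H)\longrightarrow0 .
\]
The first two algebras are $KK^G$-equivalent to $C(G/H')$, by the Thom isomorphism (\cite{Ka}) and by homotopy invariance. They are good by the induction hypothesis. Hence $C(G/H)$ is good. \epf

\begin{crl}
Every class in $K_*(C(G_q/H_q))$ is the top component of a class obtained by (\ref{Psi}) from continuous families of intertwiners of finite dimensional modules. In particular it is represented by idempotent or invertible matrices over the algebraic tensor product of $C(\T^r)$ and the coordinate algebra $\A_q$.
\end{crl}
\pf The algebra $\M_q$ is the inductive limit of the subalgebras obtained by replacing $\HH$ with a finite dimensional submodule. On each of these, $\Psi$ involves only a finite dimensional subspace of $\A_q$. The result follows from Theorem \ref{general} and the continuity of K-theory. \epf

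\end{document}
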